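# Semiregularity of curves on general ruled surfaces

Claude

*Autonomous unpublished manuscript*

## Introduction

The Seiberg–Witten moduli spaces of a Kähler surface are Hilbert schemes of curves. On a ruled surface such as $\mathbb P^1\times C$ they can be singular and of excess dimension. Friedman and Morgan found that the situation improves after a deformation: if $V$ is a general stable bundle of rank two and degree zero on a curve of genus $g\ge2$, then the Hilbert schemes of sections of $\mathbb P(V)$ are smooth of the expected dimension ([6], Proposition 6.3). They conjectured that on a general ruled surface this holds for every component of the Hilbert scheme of curves, whatever the degree $m$ of the curves on a fiber.

In this paper we prove the conjecture for $g\geq 2$. Ruled surfaces of genus $g$ have two deformation types, according to the parity of $\deg V$. We show that on a very general surface of either type, $H^1(\mathcal O_D(D))=0$ for every effective divisor $D$, including the reducible and nonreduced ones. For each $m$ the vanishing holds on a Zariski open set of surfaces. For the odd type the restriction $g\ge 2$ is necessary. The base curve need not be general in the sense of Brill–Noether theory: it may be a very general hyperelliptic curve, and for the even type it may be a very general member of any family which degenerates to a stable curve with rational components. In the result of [6] on sections the base curve is arbitrary. We reach that generality only for $m\le3$.

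The invariants attached to these Hilbert schemes have been computed by virtual methods, which do not require smoothness, by Okonek and Teleman [13] and by Dürr, Kabanov and Okonek [4]. The Hilbert schemes are Quot schemes of rank one subsheaves of $\operatorname{Sym}^mV$. For a general bundle of rank $m+1$ such Quot schemes are smooth ([13], Proposition 2.4), and over a general curve the twisted Petri theorem of Teixidor i Bigas [15] gives more; see also [9]. These results do not apply here, since symmetric powers form a small part of the moduli space in rank $m+1$ once $m\geq 2$.

The paper is arranged as follows. In Section 1 we state the theorem and rewrite semiregularity as the absence of nilpotent Higgs fields of rank one, a weak form of very stability in the sense of Drinfeld and Laumon [11]. In Section 2 we let the curve degenerate to a twisted curve in the sense of Abramovich and Vistoli [1]. The stabilizers at the nodes force the residues of a nilpotent Higgs field to vanish, so the problem splits into one problem for each component. Section 3 treats rational components and settles the even type. The use of elliptic tails and osculating flags comes from the work of Eisenbud and Harris on linear series [5].

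The odd type is harder, because the symmetric powers of a stable bundle on an elliptic curve have repeated summands. It occupies Sections 4 and 5. For $m$ even we separate these summands by a carefully chosen parabolic weight, which is carried across the curve to a second elliptic tail. Section 6 gives some consequences and discusses a fixed base curve.

## 1. Semiregularity and Higgs fields.

We work over $\mathbb C$. Let $V$ be a rank two bundle on a smooth projective curve $C$ of genus $g$, and let $\pi\colon X=\mathbb P(V)\to C$, with $\pi_*\mathcal O_X(m)=S^mV=\operatorname{Sym}^mV$. An effective divisor $D$ of degree $m$ on the fibers is given by a nonzero section $s\in H^0(S^mV\otimes L)$, for some line bundle $L$ on $C$. Since $H^2(\mathcal O_X)=0$, the divisor $D$ is *semiregular* if and only if $H^1(\mathcal O_D(D))=0$. In that case the Hilbert scheme is smooth at $D$ ([6], Theorem 1.1), of the expected dimension
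$$e(D)=\chi(\mathcal O_D(D))=\tfrac12(D^2-D\cdot K_X).$$

For an irreducible subvariety $Z\subseteq M_g$, the pairs $(C,V)$ with $C\in Z$ and $V$ of a given degree form an irreducible family. The words *general* and *very general* refer to this family. An *elliptic tail* of a stable curve is a smooth component of genus one which meets the rest of the curve in one point.

**Theorem 1.1.** *Let $g\ge2$ and let $Z\subseteq M_g$ be an irreducible subvariety. Suppose that the closure of $Z$ in $\overline M_g$ contains a curve $C_0$ each of whose components is either rational, possibly with nodes, or an elliptic tail.*

*(i) For each $m\geq 0$ and a general pair $(C,V)$ with $C\in Z$ and $\deg V=0$, every effective divisor of fiber degree $m$ on $\mathbb P(V)$ is semiregular.*

*(ii) If $C_0$ has two elliptic tails with transcendental $j$-invariants, the same holds with $\deg V=1$.*

*In either case, for a very general pair, every effective divisor on $\mathbb P(V)$ is semiregular.*

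**Corollary 1.2.** *Let $X$ be a very general ruled surface of genus $g\ge2$, of even or odd type. Then every component of the Hilbert scheme of curves on $X$ is smooth of the expected dimension. The same holds for a very general ruled surface of either type over a very general hyperelliptic curve, or over a very general curve of any given gonality.*

*Proof of the corollary.* Take two elliptic curves with transcendental $j$-invariants. If $g=2$, join them at their origins. If $g\ge3$, attach them to $\mathbb P^1$ at $0$ and $\infty$, and identify $k$ with $-k$ for $1\le k\le g-2$. The involution equal to $-1$ on each component shows that this curve is a limit of hyperelliptic curves [8]. So Theorem 1.1 applies to every irreducible $Z$ whose closure contains the hyperelliptic locus. ∎

**Remark.** For the odd type the corollary fails when $g\le1$. On $\mathbb F_1$, twice the exceptional curve has $e(D)=-1$. If $V$ is stable of degree one on an elliptic curve, then $|-2K_X|$ is a pencil, whereas $e(-2K_X)=0$.

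Call a bundle $E$ on a smooth curve *good* if there is no map $\Phi\colon E\to E\otimes K$ of generic rank one and trace zero. Such a $\Phi$ is nilpotent. A map of rank one factors through a line bundle. So $E$ is good if and only if $t(s)\ne0$ in $H^0(K)$ for every line bundle $L$ and all nonzero
$$s\in H^0(E\otimes L),\qquad t\in H^0(E^*\otimes L^{-1}\otimes K)=H^1(E\otimes L)^*.$$
Goodness is unaffected by twisting with a line bundle. It is open in families, because the equations $\wedge^2\Phi=0$ and $\operatorname{tr}\Phi=0$ define a closed subset of the projectivized space of Higgs fields, which is proper over the base.

**Lemma 1.3.** *Every effective divisor of fiber degree $m$ on $\mathbb P(V)$ is semiregular if and only if $S^mV$ is good.*

*Proof.* The group $H^1(\mathcal O_D(D))$ is the cokernel of $H^1(\mathcal O_X)\to H^1(\mathcal O_X(D))$, that is, of $s\colon H^1(\mathcal O_C)\to H^1(S^mV\otimes L)$. Its Serre dual is $\{t: t(s)=0\}$. ∎

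Line bundles are good, so from now on we fix $m\ge1$.

## 2. Degeneration to a twisted curve.

A *weight* is a rational number $\gamma\in(0,1)$ such that $k\gamma\notin\mathbb Z$ for $1\le k\le m$. A *weighted bundle* on a smooth curve $B$ is a rank two bundle $V$ together with finitely many marked points $p$, each carrying a line $\ell_p\subset V_p$ and a weight $\gamma_p$. This is a parabolic bundle, and the passage to orbifold bundles below is the usual one [12].

Let $z$ be a coordinate at $p$ and let $x,y$ be a local frame of $V$ with $x(p)\in\ell_p$. For a meromorphic section $s=\sum s_kx^ky^{m-k}$ of $S^mV$, put
$$v_p(s)=\min_k\,(\operatorname{ord}_ps_k+k\gamma_p).$$
Since $0<\gamma_p<1$, this is independent of the frame. Given real numbers $\beta=(\beta_p)$, let $E_\beta$ be the bundle whose sections are the meromorphic sections of $S^mV$ which are regular away from the marked points and satisfy $v_p(s)\ge\beta_p$ at each $p$. We call the $E_\beta$ the *modifications* of $S^mV$. The weighted bundle is *good* if all its modifications are good.

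**Proposition 2.1.** *Let $C_0$ be a stable curve in the closure of $Z$, and assign a weight to each node. Suppose that each component $B$ of the normalization carries a good weighted bundle $V_B$, whose marked points are the preimages of the nodes, with the assigned weights. Then $S^mV$ is good for a general pair $(C,V)$ with $C\in Z$ and $\deg V=\sum_B\deg V_B$.*

*Proof.* Choose $N>0$ such that all the numbers $N\gamma_p/2$ are integers. Choose a stable curve over $\mathbb C[[\varepsilon]]$ with special fiber $C_0$ and generic fiber in $Z$. After a base change, each node has an equation $zz'=\varepsilon^{Nn}$. This family is then the coarse space of a twisted curve $\mathcal C$ [1], [14]. Away from the nodes $\mathcal C$ is the given family. At a node it is the quotient stack of $\{uu'=\varepsilon^n\}$ by $\mu_N$, acting on $u$ and $u'$ by inverse faithful characters, with $z=u^N$ and $z'=u'^N$.

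Let $\mathcal B$ be the orbifold over $B$ in the normalization of the special fiber $\mathcal C_0$. Pull $V_B$ back to $\mathcal B$, and modify it at each marked point by taking as a frame
$$\tilde x=u^{-N\gamma/2}x,\qquad \tilde y=u^{N\gamma/2}y .$$
This leaves the determinant unchanged. On both branches of a node, $\mu_N$ acts on the fiber by the characters with exponents $\pm N\gamma/2$. So these bundles glue to a bundle on $\mathcal C_0$. Coherent sheaves on $\mathcal C_0$ have no $H^2$, so by Grothendieck's existence theorem ([1], Appendix) this bundle extends to a bundle $\mathcal V$ on $\mathcal C$. Its degree is $\sum\deg V_B$. By openness it suffices to show that $S^m\mathcal V$ is good on the geometric generic fiber.

Suppose not. After a further base change and multiplication by a power of $\varepsilon$, we get a section $\Phi$ of $\operatorname{End}(S^m\mathcal V)\otimes\omega_{\mathcal C/\mathbb C[[\varepsilon]]}$ which is nonzero on $\mathcal C_0$ and satisfies $\wedge^2\Phi=0$, $\operatorname{tr}\Phi=0$. Restrict it to some $\mathcal B$ on which it is nonzero.

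At a marked point $p$ of weight $\gamma$, write $\Phi=\Psi\,du/u$, where $\Psi$ is regular in the frame $\tilde x^k\tilde y^{m-k}$. The matrix $\Psi(0)$ commutes with $\mu_N$. By the definition of a weight, $\mu_N$ acts on the $m+1$ frame vectors by distinct characters. Thus $\Psi(0)$ is diagonal. It is also nilpotent, so $\Psi(0)=0$.

On $B$ write $\Phi=s\otimes t$, where $s$ and $t$ are meromorphic sections of $S^mV_B$ and $(S^mV_B)^*\otimes K_B$. Let $s_k$ and $t_j\,dz/z$ be their components in the frame $x^ky^{m-k}$ and its dual. The entries of $\Psi$ are $Ns_kt_ju^{N(k-j)\gamma}$, and they vanish at $u=0$. Setting $\beta_p=v_p(s)$, we conclude that
$$\beta_p+\operatorname{ord}_pt_j-j\gamma>0\quad\text{for all }j.$$
If $w$ is a local section of $E_\beta$ at $p$, it follows that $\operatorname{ord}_p(t_jw_j)>0$ for all $j$. So $t(w)$ is a regular $1$-form. Since $s$ is itself a section of $E_\beta$ near $p$, we see that $\Phi$ maps $E_\beta$ to $E_\beta\otimes K_B$. This contradicts the goodness of $V_B$. ∎

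## 3. Rational components and the even type.

Write $S^m$ for the space of binary forms of degree $m$. For a line $\ell\subset S^1$, let
$$F^j=F^j(\ell)=\ell^j\cdot S^{m-j},$$
a subspace of codimension $j$, with $F^{m+1}=0$. The Wronskian of linearly independent polynomials is not identically zero. This gives:

**Lemma 3.1.** *For any subspace $W\subseteq S^m$ and general $\ell$, all the maps $W\to S^m/F^j(\ell)$ have maximal rank.* ∎

Call a weight *small* if $m\gamma<1$. The condition $v_p(s)\geq\beta$ reads $\operatorname{ord}_p s_k\ge\lceil\beta-k\gamma\rceil$. For a small weight these bounds take at most two values. Hence, up to a twist by a multiple of $p$, a modification at $p$ is the subsheaf defined by $s(p)\in F^j(\ell_p)$, for some $0\le j\le m$.

**Proposition 3.2.** *Take any finite set of marked points on $\mathbb P^1$. Suppose that the weights are small, except possibly at two points which have the same weight $\gamma$. Then the trivial bundle, with suitable lines $\ell_p$, is a good weighted bundle.*

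*Proof.* A bundle on $\mathbb P^1$ is *balanced* if the degrees of its summands differ by at most one. A balanced bundle has no nonzero Higgs field, so it is enough to make all modifications balanced.

At the two exceptional points, if they are present, use the lines spanned by the constant sections $x$ and $y$. Modifying at these two points gives a direct sum of line bundles of degrees
$$-\lceil\beta_1-k\gamma\rceil-\lceil\beta_2-(m-k)\gamma\rceil,\qquad 0\le k\le m.$$
The sum of the two arguments does not depend on $k$. So the degrees lie in a half-open interval of length two, and the bundle is balanced.

Now add the other points one at a time. Let $E=\mathcal O(1)^r\oplus\mathcal O^{m+1-r}$, let $W\subseteq E_p\cong S^m$ be the fiber of $\mathcal O(1)^r$, and let $E'\subseteq E$ be defined by $s(p)\in F^j(\ell_p)$. The summands of $E'$ have degrees in $\{-1,0,1\}$. The groups $H^0(E'(-1))$ and $H^1(E'(-1))$ are the kernel and cokernel of $W\to S^m/F^j$. For general $\ell_p$ one of them vanishes, so $E'$ is balanced. Up to twists, only finitely many bundles $E$ occur at each stage, so one line $\ell_p$ serves for all of them. ∎

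On an elliptic curve a Higgs field is an endomorphism. In particular, a direct sum of pairwise nonisomorphic line bundles of degree zero is good.

**Proposition 3.3.** *Every elliptic curve with one marked point $p$ of small weight has a good weighted bundle of degree zero.*

*Proof.* Let $V=\lambda\oplus\mathcal O$, where $\lambda\in\operatorname{Pic}^0$ is not torsion. Let $x,y$ be frames of the summands, and let $\ell$ be spanned by $x+y$. Then $E=S^mV=\bigoplus\lambda^k$ is good. For $1\le j\le m$, let $E_j\subset E$ be defined by $s(p)\in F^j$.

If $\deg L=0$, a nonzero section of $E\otimes L$ lies in one summand. Its value at $p$ is a nonzero monomial, which is not in $F^j$. Thus $H^0(E_j\otimes L)=0$ for $\deg L\le0$.

The dual $E_j^*$ consists of the sections of $E^*(p)$ whose residue annihilates $F^j$. If $\deg L=1$, the residue of a nonzero section of $E^*(p)\otimes L^{-1}$ is a nonzero multiple of a coordinate functional, and it does not annihilate $(x+y)^m$. Thus $H^0(E_j^*\otimes L^{-1})=0$ for $\deg L\ge1$. Hence $E_j$ is good. ∎

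*Proof of Theorem 1.1 (i).* Give every node of $C_0$ a small weight, and apply Propositions 3.2, 3.3 and 2.1 and Lemma 1.3. ∎

## 4. The odd type: odd fiber degree.

We recall two facts about bundles on an elliptic curve $B$; see [3].

First, suppose that $E$ has degree zero and that $H^0(E\otimes L)=0$ for some $L\in\operatorname{Pic}^0B$. Then $E$ is semistable, and is an iterated extension of line bundles $L_i$ of degree zero. Its theta divisor, the determinantal locus in $\operatorname{Pic}^0B$ where $H^0(E\otimes L)\ne0$, is $\sum[L_i^{-1}]$. If this divisor is reduced, then $E$ is the direct sum of the distinct $L_i$, and so is good.

Second, let $V$ be stable of rank two and degree one. Let $Q\subset SL_2$ be the quaternion group, generated by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$. Then $\mathbb P(V)$ is the flat bundle defined by a surjection $\pi_1(B)\to Q/\{\pm1\}$. In particular the structure group of $V$ reduces to $\mathbb C^*\cdot Q$.

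**Proposition 4.1.** *Let $m=2n-1$. On any elliptic curve with one marked point $p$ of small weight, a stable bundle $V$ of degree one with a general line $\ell\subset V_p$ is a good weighted bundle.*

*Proof.* As a $Q$-module, $S^m=S^1\otimes M$, where $M=\operatorname{Hom}_Q(S^1,S^m)$ has dimension $n$. So, up to a twist, $S^mV$ is $E=V\otimes M$. Define $E_j\subseteq E$ by $s(p)\in F^j$. Since $E(-p)\subset E_j\subseteq E$, we have $H^0(E_j\otimes L)=0$ if $\deg L<0$, and $H^1(E_j\otimes L)=0$ if $\deg L>0$.

Let $\deg L=0$. Then $V\otimes L$ has a unique section up to scalars. It vanishes nowhere, and spans a line $\kappa(L)\subset V_p$. The morphism $\kappa\colon\operatorname{Pic}^0B\to\mathbb P^1$ is not constant: otherwise the kernel of $V\to V_p/\kappa$, which is semistable of degree zero, would have a section after every twist of degree zero. The groups $H^0(E_j\otimes L)$ and $H^1(E_j\otimes L)$ are the kernel and cokernel of
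$$\psi_j(\kappa)\colon\ \kappa\otimes M\longrightarrow S^m/F^j(\ell)$$
at $\kappa=\kappa(L)$.

We claim that, for general $\ell$, the map $\psi_{n+1}(\kappa)$ is injective and $\psi_{n-1}(\kappa)$ is surjective for all $\kappa\in\mathbb P^1$, and the form $\det\psi_n(\kappa)$ of degree $n$ has $n$ distinct zeros. These are open conditions on $\ell$. So it suffices to check them over the field of Puiseux series in $\delta$, with $\ell$ spanned by $x-\delta y$.

In suitable coordinates $(\kappa_1:\kappa_2)$, the space $\kappa\otimes M$ has the basis
$$\kappa_1x^ky^{m-k}+\kappa_2x^{m-k}y^k,\qquad 0\le k\le m,\quad k\equiv n \pmod 2 .$$
Put $y=1$ and $x=\delta\xi$. Then $\psi_j$ takes the first $j$ Taylor coefficients at $\xi=1$ of the binomials $\kappa_1\delta^k\xi^k+\kappa_2\delta^{m-k}\xi^{m-k}$. The two coefficients of such a binomial have the same valuation only if $\operatorname{val}(\kappa_1/\kappa_2)=m-2k$, which happens for at most one $k$.

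Rescale each binomial and reduce modulo the maximal ideal. We obtain $n$ polynomials with disjoint sets of exponents. They involve at most $n+1$ monomials in all, and at least $n-1$ of them are monomials. By the Vandermonde determinant, the first $r$ Taylor coefficients at $1$ of any $r$ distinct monomials form an invertible matrix. This proves the injectivity and the surjectivity.

Next fix $k$ and put $\kappa_1/\kappa_2=\tau\delta^{m-2k}$. For the same reason, the rescaled determinant reduces to a polynomial $\tau^h(c_1\tau+c_2)$ with $c_1c_2\ne0$. So $\det\psi_n$ has a zero of valuation $m-2k$ for each of the $n$ values of $k$. This proves the claim.

It follows that $E_j$ is good for $j\ne n$. By Lemma 3.1, for general $\ell$ the zeros of $\det\psi_n$ also avoid the branch points of $\kappa$. Then $E_n$, which has degree zero, has a reduced theta divisor and is good. ∎

*Proof of Theorem 1.1 (ii) for $m$ odd.* Give every node a small weight. Use Proposition 4.1 on one tail, and Propositions 3.2 and 3.3 on the other components. Then apply Proposition 2.1 and Lemma 1.3. ∎

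## 5. The odd type: even fiber degree.

Now let $m=2l$. For $m\geq 4$, the symmetric power of a stable bundle of degree one on an elliptic curve has a repeated line bundle summand, so small weights cannot be used with it. Put
$$a=\lfloor l/2\rfloor,\qquad b=l-a,$$
and choose a weight $\gamma$ with
$$\frac1{2b+1}<\gamma<\frac1{2b}.$$

**Theorem 5.1.** *Let $B$ be an elliptic curve with transcendental $j$-invariant and one marked point $p$ of weight $\gamma$. Then $B$ has a good weighted bundle of degree one, and also one of degree zero.*

*Proof of Theorem 1.1 (ii) for $m$ even.* Join the two given tails by a simple path in the dual graph of $C_0$. Give the nodes on this path the weight $\gamma$, and all other nodes small weights. The intermediate components on the path are rational, and each has exactly two marked points on the path. Use Theorem 5.1 with degree one at one end and degree zero at the other, and Propositions 3.2 and 3.3 elsewhere. Then apply Proposition 2.1 and Lemma 1.3. ∎

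To prove Theorem 5.1 we first describe the modifications. We replace $S^mV$ by its twist $E=S^mV\otimes(\det V)^{-l}$. This has a nondegenerate symmetric form. The nonzero pairings between monomials are
$$\langle x^ky^{m-k},x^{m-k}y^k\rangle=1/w_k,\qquad w_k=(-1)^k\binom mk ,$$
and $(F^j)^\perp=F^{m+1-j}$.

The function $v=v_p-l\gamma$ takes the value $n+k\gamma$ on $z^nx^{l+k}y^{l-k}$, for $|k|\le l$. These values are distinct. So the modifications form a chain $\cdots\subset E^{-1}\subset E^0\subset E^1\subset\cdots$, with $\deg E^i=i$ and $E^i(p)=E^{i+m+1}$. The dual of $\{v\ge\beta\}$ is $\{v>-1-\beta\}$, and hence $(E^i)^*=E^{-i}$.

Since $b\gamma<\frac12<(b+1)\gamma$ and $l\gamma<1$, the modification $\{v\geq-\frac12\}$ is generated by the sections $z^nx^{l+k}y^{l-k}$ with $n=-1,0,1$ according as $k>b$, $|k|\le b$, $k<-b$. It has degree zero, so it is $E^0$. Since $(2b+1)\gamma>1$, the generator with the least value of $v$ is the one with $k=-b$. Thus, in any local frame of $V$, the sections of $E^0$ and $E^{-1}$ are the series $z^{-1}u+u_0+O(z)$ such that
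$$u\in F^{m+1-a},\qquad u_0\in F^a\ \text{ for }E^0,\qquad u_0\in F^{a+1}\ \text{ for }E^{-1}.\tag{1}$$

It suffices to prove the following for all $L\in\operatorname{Pic}^0B$.

(A) $H^0(E^{-1}\otimes L)=0$.

(B) $\langle s,t\rangle\ne0$ for all nonzero $s\in H^0(E^0\otimes L)$ and $t\in H^0(E^0\otimes L^{-1})$.

Indeed, twisting by $p$ shifts the chain, so only line bundles of degree zero need be tested. By (A) and duality, $H^0(E^i\otimes L)=0$ for $i<0$ and $H^1(E^i\otimes L)=0$ for $i>0$. The case $i=0$ is (B).

The automorphisms of $\mathbb C$ act transitively on transcendental numbers. So in each degree it is enough to treat one curve with transcendental $j$-invariant, over any field isomorphic to $\mathbb C$.

*Proof of Theorem 5.1 in degree one.* Let $V$ be stable of degree one. Then $E$ is flat, with monodromy in the Klein group $Q/\{\pm1\}=\{1,\sigma_1,\sigma_2,\sigma_3\}$. Let $S^m=W_0\oplus W_1\oplus W_2\oplus W_3$ be the orthogonal decomposition by characters, with $W_0$ the invariants, and let $\Pi_i$ be the projections. Then $E=\bigoplus\eta_i\otimes W_i$, where the $\eta_i$ are the four line bundles with trivial square. Each $\sigma_i$ has trace $(-1)^l$ on $S^m$. So the dimensions of the $W_i$ are $(a+1,a,a,a)$ for $l$ even and $(a,a+1,a+1,a+1)$ for $l$ odd.

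For $\varphi=(\varphi_1:\varphi_2:\varphi_3)\in\mathbb P^2$, let
$$M(\varphi)\colon F^{m+1-a}\to S^m/F^a,\qquad M^+(\varphi)\colon F^{m+1-a}\to S^m/F^{a+1}$$
be induced by $\sum_{i=1}^3\varphi_i\Pi_i$. They have sizes $a\times a$ and $(a+1)\times a$. The identity of $S^m$ induces zero in both cases, because $F^{m+1-a}\subseteq F^{a+1}$.

**Lemma 5.2.** *For general $\ell$:*

*(i) each of $\Pi_0,\dots,\Pi_3$ induces an isomorphism $F^{m+1-a}\to S^m/F^a$;*

*(ii) there is a line in $\mathbb P^2$ on which $\det M$ has exactly $a$ distinct zeros and $M^+$ is everywhere injective.*

*Proof.* We may assume that $a\ge1$.

(i) By Lemma 3.1, $W_i+F^a=S^m$. Taking orthogonal complements, $\Pi_i$ is injective on $F^{m+1-a}$. Suppose that $0\neq u\in F^{m+1-a}$ and that $\nu=\Pi_iu$ lies in $F^a$. Then $\dim W_i=a+1$, the form $\nu$ spans $W_i\cap F^a$, and $\langle\nu,\nu\rangle=\langle\nu,u\rangle=0$.

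We can write $\nu$ down. The invariant quartics form the pencil spanned by $x^4+y^4$ and $x^2y^2$. Let $h$ be the member divisible by $\ell$; it is a general member. Then $\nu$ is proportional to $h^a$ if $l$ is even. If $l$ is odd, $\nu$ is proportional to $fh^a$, where $f$ is the one of $xy$, $x^2+y^2$, $x^2-y^2$ with the appropriate character. Specialize $h$ to $x^2y^2$ in the first case and to $f^2$ in the second. We get the $l$-th power of a nondegenerate quadratic form. This is equivalent to a multiple of $x^ly^l$, which is not isotropic. So $\nu$ is not isotropic for general $h$, a contradiction.

(ii) Use the coordinate $\xi=x/y$, and number the involutions so that $\sigma_1(\xi)=1/\xi$ and $\sigma_3(\xi)=-\xi$. Modulo the identity, the operators $\sigma_1+\tau\sigma_2$, for $\tau\in\mathbb P^1$, form a line in our $\mathbb P^2$. Let $\ell$ be spanned by $\xi-\xi_0$, and put $N=m+1-a$. Compose with $\sigma_1$, and change the sign of $\tau$ if necessary. Then $M$ and $M^+$ send $u$ to the first $a$, respectively $a+1$, Taylor coefficients of $u(\xi)+\tau u(-\xi)$ at $1/\xi_0$.

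The assertions are open in $\ell$. We check them over the Puiseux series in $\delta=1/\xi_0-\xi_0$, a local parameter at $\xi_0=1$. In the basis $(\xi-\xi_0)^{N+i}$, $0\le i<a$, the matrix of $M^+$ is $A+\tau G$, with rows indexed by $0\le j\le a$, where
$$A_{ji}=\binom{N+i}j\delta^{N+i-j},\qquad G_{ji}=(-1)^{N+i}\binom{N+i}j2^{N+i-j}+O(\delta).$$
Every minor of $\left(\binom{N+i}j\right)$ with consecutive rows is nonzero. Indeed, $\binom{N+i}{j_0+k}\big/\binom{N+i}{j_0}$ is a polynomial of degree exactly $k$ in $i$, so the minor is a nonzero multiple of a Vandermonde determinant.

In a maximal minor of $A+\tau G$, the coefficient of $\tau^{a-r}$ is a signed sum of products of an $r\times r$ minor of $A$ and the complementary minor of $G$. The least possible power of $\delta$ occurs only when the minor of $A$ uses the first $r$ columns and the last $r$ rows.

For $\det M$ the rows are $0,\dots,a-1$. So the coefficient of $\tau^{a-r}$ has valuation exactly $\sum_{k=1}^r(N-a+2k-1)$. By the Newton polygon, $\det M$ has $a$ distinct roots $\tau_1,\dots,\tau_a$, with
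$$\operatorname{val}\tau_r=N-a+2r-1.$$

It remains to check that $M^+$ is injective at $\tau_r$. Consider the minor which omits row $a-r$. Its coefficient of $\tau^{a-r'}$ has valuation at least $\sum_{k=1}^{r'}d_k$, where $d_k=N-a+2k-2$ for $k\le r$ and $d_k=N-a+2k-1$ for $k>r$. Equality holds for $r'=r$, since both blocks then have consecutive rows. Now $d_k<\operatorname{val}\tau_r$ for $k\le r$ and $d_k>\operatorname{val}\tau_r$ for $k>r$. So at $\tau=\tau_r$ the term with $r'=r$ has strictly least valuation, and the minor is nonzero. ∎

We return to the proof of the theorem, and fix a general $\ell$. Write $B=\mathbb C/\Lambda$ with $p=0$, and use the Weierstrass functions $\sigma,\zeta,\wp$, with half periods $\omega_i$ and $e_i=\wp(\omega_i)$. The function
$$f_c(z)=\frac{\sigma(z+c)}{\sigma(z)\sigma(c)}=z^{-1}+\zeta(c)+O(z)$$
spans $H^0(L_c(p))$ for a flat line bundle $L_c$, and $c\mapsto L_c$ identifies $B$ with $\operatorname{Pic}^0B$. Suppose that $2c\notin\Lambda$. By Legendre's relation, with a suitable numbering, $H^0(\eta_i\otimes L_c(p))$ is spanned by $e^{-\zeta(\omega_i)z}f_{c+\omega_i}(z)$. By the addition formula for $\zeta$, the sections of $E\otimes L_c(p)$ are therefore
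$$z^{-1}u+\Big(\zeta(c)\,u+\frac{\wp'(c)}2\sum_{i=1}^3\frac{\Pi_iu}{\wp(c)-e_i}\Big)+O(z),\qquad u\in S^m .$$
By (1), $H^0(E^0\otimes L_c)=\ker M(\varphi)$ and $H^0(E^{-1}\otimes L_c)=\ker M^+(\varphi)$, where $\varphi_i=(\wp(c)-e_i)^{-1}$.

As $\wp(c)$ runs over $\mathbb P^1$, the point $\varphi$ traces a conic through the three coordinate points and $(1:1:1)$. These four points correspond to $2c\in\Lambda$. Curves with different $j$-invariants give different members of this pencil of conics.

By Lemma 5.2, $\det M=0$ is a reduced curve of degree $a$ which misses the four base points, and $M^+$ fails to be injective at only finitely many points, all on this curve. (For $a=0$ both loci are empty.) So for all but finitely many $j$-invariants, the conic avoids these points and meets the curve in $2a$ distinct points. Then (A) holds whenever $L^2\ne\mathcal O$, and exactly $4a$ such $L$ have $H^0(E^0\otimes L)\ne0$.

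Finally let $L=\eta_i$. The $W_i$-component of a section of $E^{-1}\otimes\eta_i$ is an elliptic function with at most a simple pole, so $\Pi_iu=0$. By Lemma 5.2 (i), $u=0$. The section is then a constant in $W_i\cap F^{a+1}$, which is zero by Lemma 3.1. This proves (A).

If $\dim W_i=a+1$, then $H^0(E^0\otimes\eta_i)\supseteq W_i\cap F^a\ne0$. There are $m+1-4a$ such indices $i$. Hence the theta divisor of $E^0$ has $m+1$ distinct points, so $E^0$ is good. This proves (B). ∎

*Proof of Theorem 5.1 in degree zero.* Let $\Omega$ be the completed algebraic closure of $\mathbb C((q))$, with $\operatorname{val}q=1$. As a field it is isomorphic to $\mathbb C$. Let $B=\Omega^*/q^{\mathbb Z}$ be the Tate curve, with coordinate $\xi$, marked point $\xi=1$, and $z=\log\xi$. Put
$$\Theta(\xi)=\prod_{n\ge0}(1-q^n\xi)\prod_{n\ge1}(1-q^n/\xi),$$
$$U(c)=\sum_{n\ge0}\frac{q^nc}{1-q^nc}-\sum_{n\ge1}\frac{q^n/c}{1-q^n/c},\qquad Y(c)=\sum_{n\in\mathbb Z}\frac{q^nc}{(1-q^nc)^2}.$$
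Let $L_c$ be the line bundle whose sections satisfy $f(q\xi)=c^{-1}f(\xi)$. For $c\notin q^{\mathbb Z}$, the space $H^0(L_c(p))$ is spanned by a multiple $f_c$ of $\Theta(c\xi)/\Theta(\xi)$, which satisfies
$$f_c=z^{-1}-\tfrac12-U(c)+O(z),\qquad f_c(\xi)f_c(\xi^{-1})=Y(c)-Y(\xi).\tag{2}$$
The first formula follows by logarithmic differentiation, and the second by comparing zeros and poles.

Choose $r\in\Omega$ with $0<\operatorname{val}r<1/(2m)$. Let $V=L_r\oplus\mathcal O$, with flat frame $x,y$, and let $\ell$ be spanned by $x-y$. Then $E\otimes L_c=\bigoplus_{k=0}^mL_{c_k}$, where $c_k=cr^{k-l}$. The numbers $\operatorname{val}c_k$ increase with $k$ and lie in an interval of length less than $\frac12$. Multiplying $c$ by a power of $q$, we may assume that they all lie in $(0,1)$ or all lie in $(-\frac12,\frac12)$.

Let $s=\sum s_kx^ky^{m-k}$ be a nonzero section of $E^0\otimes L_c$. Define polynomials $P,R$ of degree at most $m$ by
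$$s_k=w_k\big(P(k)(z^{-1}-\tfrac12)-R(k)+O(z)\big),\qquad 0\le k\le m.$$
Write $U_k=U(c_k)$ and $Y_k=Y(c_k)$. By (2),
$$R(k)=U_kP(k),$$
which is to be read as $P(k)=0$ if $c_k=1$. Recall that $\sum w_kH(k)=0$ for every polynomial $H$ of degree less than $m$. It follows that the elements of $F^j$ are the forms $\sum w_kH(k)x^ky^{m-k}$ with $\deg H\le m-j$. So (1) says that
$$\deg P\le a-1,\qquad\deg R\le m-a,$$
and (A) is the assertion that $\deg R=m-a$ for every such $s$.

Once (A) is known, $h^0(E^0\otimes L)\le1$ for all $L\in \operatorname{Pic}^0B$. The space $H^0(E^0\otimes L_c^{-1})$ is then spanned by $t=\sum s_k(\xi^{-1})x^{m-k}y^k$. Since $\sum w_kP(k)^2=0$, formula (2) gives
$$\langle s,t\rangle=\sum_kw_kP(k)^2Y_k,\tag{3}$$
where a term with $c_k=1$ is to be read as $w_kR(k)^2$. Thus we must show that $\deg R=m-a$ and that (3) is nonzero.

If $P=0$, then $R(k)\ne0$ for exactly one $k$, and $c_k=1$ for this $k$. Hence $\deg R=m$ and $a=0$, and both assertions hold.

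Suppose then that $P\ne0$. The valuation of a polynomial is the least valuation of a coefficient. Normalize so that $\operatorname{val}P=0$, and put $\rho=\operatorname{val}R$. The expansions below show that $U_k=0$ for at most one $k$, so $R\ne0$. Define subsets of $\{0,\dots,m\}$ by
$$I=\{k:\operatorname{val}P(k)>0\},\qquad J=\{k:\operatorname{val}R(k)>\rho\}.$$
The residue field has characteristic zero, so $|I|\le a-1$ and $|J|\le\deg R$. Therefore
$$\text{at least }2+(m-a-\deg R)\text{ indices lie outside }I\cup J,\text{ and }\operatorname{val}U_k=\rho\text{ for each of them.}\tag{4}$$

*Case 1: all $\operatorname{val}c_k$ lie in $(0,1)$.* Put $v_k=\min(\operatorname{val}c_k,1-\operatorname{val}c_k)$. Modulo terms of valuation greater than $v_k$,
$$U_k\equiv c_k-q/c_k,\qquad Y_k\equiv c_k+q/c_k.$$
So $\operatorname{val}U_k=v_k<\frac12$, except for at most one index, which has $\operatorname{val}U_k\ge v_k=\frac12$. Thus $\operatorname{val}U_k$ takes each value at most twice. By (4), $\deg R=m-a$, the sets $I$ and $J$ are disjoint, and exactly two indices $k_1<k_2$ lie outside them. Moreover $\operatorname{val}c_{k_1}<\frac12<\operatorname{val}c_{k_2}$ and $\rho<\frac12$.

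For $k\in I$ we have $v_k+\operatorname{val}P(k)=\rho$. For $k\in J$ we have $v_k>\rho$. In both cases $P(k)^2U_k$ and $P(k)^2Y_k$ have valuation greater than $\rho$. Let $T_i=w_{k_i}P(k_i)^2U_{k_i}$, which has valuation $\rho$. Modulo terms of greater valuation,
$$0=\sum w_kP(k)R(k)\equiv T_1+T_2,\qquad \langle s,t\rangle\equiv T_1-T_2,$$
where the first equality holds because $\deg PR<m$. So $\langle s,t\rangle\equiv2T_1$, which is nonzero.

*Case 2: all $\operatorname{val}c_k$ lie in $(-\frac12,\frac12)$.* Modulo terms of valuation greater than $\frac12$,
$$U_k\equiv\frac{c_k}{1-c_k},\qquad U_k+1\equiv\frac1{1-c_k},\qquad Y_k\equiv\frac{c_k}{(1-c_k)^2}.\tag{5}$$
So $\operatorname{val}U_k$ takes each nonzero value at most once, and (4) gives $\rho=0$. The polynomial $R_1=R+P$ satisfies $R_1(k)=(U_k+1)P(k)$, and the same argument gives $\operatorname{val}R_1=0$.

Let $\bar R$ and $\bar R_1$ be the reductions. They are nonzero, and their difference has degree less than $a$. By (5), $\bar R(k)=0$ if $\operatorname{val}c_k>0$, and $\bar R_1(k)=0$ if $\operatorname{val}c_k<0$.

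Suppose in general that $\bar R$ and $\bar R_1$ vanish on two disjoint strings of consecutive integers, of total length $n\ge m$. Let $\Delta$ be the difference operator. The polynomial $\Delta^a\bar R=\Delta^a\bar R_1$ has at least $n-2a$ zeros. It is not zero, since otherwise $\bar R$ and $\bar R_1$ would both have degree less than $a$, while one of them has at least $m/2\ge a$ zeros. Hence
$$m-a\ \ge\ \deg R\ \ge\ \deg\bar R\ \ge\ n-a.$$

The two strings given by the sign of $\operatorname{val}c_k$ have total length at least $m$, so $\deg R=m-a$. Also $n=m+1$ is impossible. Thus there is an index $j$ with $\operatorname{val}c_j=0$, and $\bar R(j)\bar R_1(j)\ne0$, since otherwise $j$ could be added to one of the strings.

By (5), the terms of (3) with $k\ne j$ have positive valuation, and the term with $k=j$ reduces to $w_j\bar R(j)\bar R_1(j)$. So $\langle s,t\rangle\ne0$. This completes the proofs of Theorems 5.1 and 1.1. ∎

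## 6. Consequences, and the case of a fixed curve.

For a surface as in Theorem 1.1 the invariants computed in [6], [13] and [4] count actual curves, and the Hilbert schemes are irreducible when they have positive dimension.

**Corollary 6.1.** *Let $X=\mathbb P(V)$ for a very general pair as in Theorem 1.1. Let $D$ be a divisor class of fiber degree $m\ge0$, and let $H$ be the Hilbert scheme of effective divisors homologous to $D$. Then $H$ is empty if $e(D)<0$, consists of $(m+1)^g$ reduced points if $e(D)=0$, and is smooth and irreducible of dimension $e(D)$ if $e(D)>0$.*

*Proof.* We use the description of $H$ from [6], Section 6, and [13]. Let $\mathcal P$ be a normalized Poincaré bundle of the appropriate degree $d$, and let $A$ be a reduced divisor of large degree on $C$. Let $\mathcal E$ be the direct image of $\mathcal P\otimes S^mV(A)$ on $\operatorname{Pic}^dC$. In the bundle of lines in $\mathcal E$, the scheme $H$ is cut out by $(m+1)\deg A$ sections of line bundles algebraically equivalent to $\mathcal O(1)$. The expected dimension of this intersection is $e(D)$.

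Filtering $S^mV$ by line bundles exhibits $\mathcal E$ as an iterated extension of $m+1$ Picard bundles. Each has ample dual and total Chern class $e^{-\theta}$ ([2], Chapters VII and VIII). So $\mathcal O(1)$ is ample, and its top self-intersection is $\int e^{(m+1)\theta}=(m+1)^g$. An intersection of ample divisors is nonempty if its expected dimension is nonnegative, and connected if it is positive. The rest follows from semiregularity. ∎

By [6], Theorem 2.1, it also follows that on such a surface the unperturbed Seiberg–Witten equations are transverse for every Kähler form $\omega$ and every Spin$^c$ structure with $\omega\cdot c_1<0$.

Theorem 1.1 (i) applies to many special families. It applies to plane curves of any degree at least four, which degenerate to unions of lines. It also applies to the one-parameter family $y^2=\prod_{i=1}^{g+1}\big((x-i)^2-\varepsilon\big)$. By Galois conjugation, its conclusion holds for every member of this family with $\varepsilon$ transcendental. In general we have the following bound on the exceptional curves.

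**Corollary 6.2.** *Let $g\ge2$. Outside a countable union of subvarieties of codimension at least two in $M_g$, every curve $C$ has the property that all effective divisors on a very general ruled surface of even type over $C$ are semiregular.*

*Proof.* For fixed $m$, the curves which have no bundle $V$ of degree zero with $S^mV$ good form a closed subset of $M_g$. Suppose that it contains a prime divisor $Z$. On a stable curve with at least $3g-4$ nodes, every component is rational or an elliptic tail. By Theorem 1.1 (i), the closure $\overline Z$ is therefore disjoint from all the closed one-dimensional strata of $\overline M_g$. These strata span the space of numerical classes of curves, as one reads off from the intersection numbers in [7], Theorem 2.1. So $\overline Z$ is numerically trivial, which is absurd. ∎

For small $m$ no condition on the curve is needed. The proof is the familiar application of generic smoothness, as in [13], Proposition 2.4, combined with the fact that $GL_2$ has finitely many orbits on $S^m$.

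**Proposition 6.3.** *Let $C$ be any smooth curve of genus $g\ge2$, and let $V$ be a general stable bundle of rank two and of either parity. Then every effective divisor of fiber degree $m\le3$ on $\mathbb P(V)$ is semiregular.*

*Proof.* Suppose not. Then some irreducible family of quadruples $(V,L,s,t)$, with $s,t\ne0$ and $t(s)=0$, dominates the moduli space. At a general point, every first order deformation $\alpha\in H^1(\operatorname{End}V)$ lifts to the family. So $(\alpha+c)s=0$ in $H^1(S^mV\otimes L)$ for some $c\in H^1(\mathcal O_C)$. Pairing with $t$ and using $t(s)=0$, we get $t(\alpha s)=0$ for all $\alpha$. By Serre duality, $t$ annihilates the subsheaf $(\operatorname{End}V)\cdot s$.

Work at the generic point of $C$. If $s$ has distinct roots, then $(\operatorname{End}V)\cdot s=S^mV$, since $m\le3$. This is impossible, so $s$ has a multiple factor, necessarily unique, of some multiplicity $j\geq 2$. It defines a line subbundle $\ell\subset V$. Checking the forms $x^2$, $x^3$ and $x^2y$ shows that $(\operatorname{End}V)\cdot s=F^{j-1}(\ell)$ generically.

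Hence $s\otimes t$ gives a nonzero map $S^mV/F^{j-1}\to F^j\otimes K$. Passing to graded pieces, we obtain a nonzero section of $K\otimes N^{-i}$ for some $i\ge2$, where $N=\operatorname{Hom}(\ell,V/\ell)$. For general $V$ we have $\deg N\ge g-1$ [10]. Therefore $N^2=K$. There are finitely many such $N$, and for each of them the surfaces $\mathbb P(V)$ depend on at most $h^1(N^{-1})-1=2g-3$ parameters. This is less than $3g-3$, a contradiction. ∎

We know of no exceptional curve in any fiber degree, but the degeneration argument does not exclude one. The following form of the conjecture of Friedman and Morgan is not proved here.

**Conjecture.** *Proposition 6.3 holds for every $m\geq 4$.*
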